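# Weak local limit of preferential attachment random trees with general fitness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider preferential attachment trees in which a vertex with $k$ children and random fitness $w$ has weight $f(k,w)$. Suppose that $f(k,w)/k$ has a limit in $[0,\infty]$ for each $w$. We show that, whatever the fitness distribution, the tree converges locally in probability to an explicit limit along a set of sizes of logarithmic density one. The same holds for $f(k,w)=wh(k)$ with arbitrary $h$ and atomless fitness. No moment condition or Malthusian parameter is assumed, so the result covers the condensation phase. The exceptional sizes cannot be removed, even for the rule $\min\{k+1,w\}$. For convex rules with a finite growth rate there are no exceptional sizes, and the convergence is almost sure. We deduce the limiting degree distributions of a uniform vertex and of its parent, which proves a corrected form of a conjecture of Iyer for these rules.

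## 1 Introduction

In the model of Barabási and Albert [4], a network grows by joining each new vertex to old vertices of high degree. Its weak local limit was found by Berger, Borgs, Chayes and Saberi [6]. Lo [23] extended their result to trees in which each vertex has a bounded random fitness that is added to its degree.

Fitness can enter in many other ways, and some of them change the local picture. With multiplicative fitness [8], a positive proportion of the edges may condense on a vanishing proportion of the vertices. The branching process theorems behind the general local limit results then do not apply, and the limiting degree distribution has been identified only for special rules, chiefly those affine in the degree. Iyer [18] conjectured what it should be in general. In this paper we obtain the whole local limit for a class that contains every concave and every convex rule, with no assumption on the fitness distribution.

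**The $(f,\pi)$-model.** Let $\pi$ be a probability measure on a measurable space, and let $f(k,w)>0$, $k\ge0$, be measurable in $w$. The vertices $1,2,\dots$ have independent fitnesses $W_1,W_2,\dots$ with law $\pi$. The tree $G_1$ is the single vertex $1$. Given $G_n$, vertex $n+1$ becomes a child of $v\le n$ with probability
$$\frac{f(D_v(n),W_v)}{Z_n},\qquad Z_n:=\sum_{u\le n}f(D_u(n),W_u),$$
where $D_v(n)$ is the number of children of $v$ in $G_n$. Apart from the convention at vertex $1$, the model of [23] is the case $f(k,w)=k+w$.

### 1.1 Weak local limit

We use the extended fringe formulation of Aldous [1], which still makes sense when the limit has a vertex of infinite degree. Fix a countable measurable partition of the fitness space, and colour each vertex by the cell containing its fitness. Order siblings by age. For a vertex $o$ of a tree $G$, let $\mathsf F_r(G,o)$ be the ordered coloured tree formed by the $r$th ancestor of $o$ and all its descendants, with $o$ distinguished.

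**Definition 1.1.** We say that $G_n$ converges locally to $(\mathcal T,o)$, in probability or almost surely, if
$$\frac1n\#\{v\le n:\mathsf F_r(G_n,v)=(\mathbf t,x)\}\longrightarrow\mathbb P\big(\mathsf F_r(\mathcal T,o)=(\mathbf t,x)\big)$$
in that sense, for every $r\geq 0$, every finite ordered coloured tree $\mathbf t$, and every $x\in\mathbf t$ at depth $r$.

The ball of radius $r$ around $o$ is a function of $\mathsf F_r$. So if every $\mathsf F_r(\mathcal T,o)$ is finite, this implies convergence in the sense of Benjamini and Schramm [5].

### 1.2 Statement of results

A *mark* consists of a fitness $W\sim\pi$ and times $0=T_0<T_1<\cdots$. Given $W$, the increments $T_{k+1}-T_k$ are independent exponentials with rates $f(k,W)$. Put
$$\rho_w(\lambda):=\sum_{k\ge1}\prod_{j<k}\frac{f(j,w)}{f(j,w)+\lambda},\qquad \rho(\lambda):=\mathbb E\rho_W(\lambda)=\mathbb E\sum_{k\ge1}e^{-\lambda T_k},$$
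$$\alpha:=\inf\{\lambda>0:\rho(\lambda)\le1\}\in(0,\infty].$$
If $\alpha<\infty$, then $\rho(\alpha)\le1$ by monotone convergence. The *condensation phase* is the case $\rho(\alpha)<1$, in which there is no Malthusian parameter.

Give each Ulam–Harris label $x$ an independent mark $(W_x,(T_{x,k})_k)$, and define birth times by $b_\varnothing=0$ and $b_{xk}=b_x+T_{x,k}$. Let $\mathcal B(t)$ be the tree of labels born by time $t$.

**Definition 1.2 (The limit tree).** Let $\alpha<\infty$. The vertex $o=o_0$ has an exponential age $a_0$ of rate $\alpha$, and is the root of a copy of $\mathcal B(a_0)$. Given $o_r$ and its age $a_r$, proceed independently as follows.

- With probability $1-\rho(\alpha)$, the parent of $o_r$ is a *hub* of infinite degree, and the construction stops.
- Otherwise, draw a mark and an index $I$ from the law that gives $\{(W,T)\in\cdot\,,\,I=i\}$ the probability $\mathbb E[e^{-\alpha T_i};(W,T)\in\cdot\,]/\rho(\alpha)$. The parent $o_{r+1}$ has fitness $W$ and age $a_{r+1}=a_r+T_I$, and $o_r$ is its $I$th child. For each $k\ne I$ with $T_k\le a_{r+1}$, its $k$th child is the root of an independent copy of $\mathcal B(a_{r+1}-T_k)$.

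If $\alpha=\infty$, then $o$ is a leaf with fitness law $\pi$, and its parent is a hub. We call the resulting tree $(\mathcal T,o)$.

A set $\mathcal N\subseteq\mathbb N$ has *logarithmic density one* if $\sum_{n\in\mathcal N,\,n\le M}1/n\sim\log M$. Our main result is the following.

**Theorem 1.3.** *Suppose that one of the following holds:*

*(a) $\alpha=\infty$;*

*(b) $\alpha<\infty$ and $\rho(\alpha)=1$;*

*(c) $\alpha<\infty$ and, for $\pi$-almost every $w$, either $\rho_w(\beta)<\infty$ for some $\beta<\alpha$, or $\liminf_{k}f(k,w)/k\ge\alpha$.*

*Then there is a deterministic set $\mathcal N$ of logarithmic density one such that $G_n$ converges locally in probability to $(\mathcal T,o)$ as $n\to\infty$ in $\mathcal N$.*

The substance of the theorem is case (c). That condition concerns one fitness value at a time, and asks for no uniformity or integrability in $w$.

**Corollary 1.4.** *The conclusion of Theorem 1.3 holds in each of the following cases.*

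1. *The ratio $f(k,w)/k$ has a limit in $[0,\infty]$ for every $w$, and $\pi$ is arbitrary. This includes all rules that are concave or convex in $k$.*
2. *The rule is $f(k,w)=wh(k)$ with $h>0$ arbitrary, and $\pi$ is a law on $(0,\infty)$ with no atom at the supremum of its support.*

For convex rules we obtain the strongest form of convergence.

**Theorem 1.5.** *If $f(\cdot,w)$ is nondecreasing and convex for every $w$, and $\alpha<\infty$, then $G_n$ converges locally to $(\mathcal T,o)$ almost surely, along the full sequence.*

Neither the exceptional set nor the hypothesis of Theorem 1.3 can be dropped. Let $p_0$ be the probability that $o$ is a leaf of $\mathcal T$.

**Proposition 1.6.**

1. *For the concave rule $f(k,w)=\min\{k+1,w\}$, there is a law $\pi$ with $\rho(\alpha)=1$ for which the proportion of leaves in $G_n$ does not converge in probability.*
2. *There is a nondecreasing rule without fitness for which this proportion does not converge in probability to $p_0$ along any set of logarithmic density one.*

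**Remark 1.7.** Let $f(k,w)=k+w$ and $\mathbb EW<\infty$. Then $\rho(\lambda)=\mathbb EW/(\lambda-1)$ for $\lambda>1$, so $\alpha=1+\mathbb EW$ and $\rho(\alpha)=1$. After replacing each age $a$ by $e^{-a\mathbb EW}$, our limit is the $\pi$-Pólya point tree of [23], with one difference. The fitness of an ancestor of $o$ is size-biased, whereas the March 2021 version of [23] draws it from $\pi$. The bias is forced by part 2 of Corollary 1.8.

Unlike [23], we give no rate of convergence.

### 1.3 Applications to some degree statistics

For a measurable set $B$ of fitness values, put
$$p_k(B):=\mathbb E\bigg[\frac{\alpha}{f(k,W)+\alpha}\prod_{j<k}\frac{f(j,W)}{f(j,W)+\alpha};\ W\in B\bigg].$$
When $\alpha=\infty$ this is read as $\pi(B)\mathbf 1[k=0]$.

**Corollary 1.8.** *The following limits hold in probability along $\mathcal N$ in the setting of Theorem 1.3, and almost surely in the setting of Theorem 1.5.*

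1. *The proportion of vertices with $k$ children and fitness in $B$ tends to $p_k(B)$.*
2. *The proportion of vertices whose parent has $k$ children and fitness in $B$ tends to $kp_k(B)$. For $B$ the whole space, these limits sum to $\rho(\alpha)$, or to $0$ if $\alpha=\infty$.*
3. *If $f$ is nondecreasing in $k$, then $Z_n/n\to\alpha$.*

Iyer [18, Conjectures 1.1 and 1.2] conjectured the limits in parts 1 and 3, almost surely and for every rule. Proposition 1.6 shows that this form is too strong.

### 1.4 Idea of proof of Theorem 1.3

Let $\tau_n$ be the time of the $n$th birth in $\mathcal B$. Local convergence follows once $\tau_{cn}-\tau_n\approx\alpha^{-1}\log c$. This holds on average, because $\tau_n\sim\alpha^{-1}\log n$. The difficulty is to exclude oscillations. In the condensation phase there is no Malthusian martingale, and the mean population can be dominated by fitness values too rare to have appeared.

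We select each vertex independently with a small probability, and study the birth time $\sigma$ of the first selected vertex. If the population grew exactly at rate $\alpha$, then given the tree, $\sigma$ would have a Gumbel law of scale $1/\alpha$. By Jensen's inequality, oscillations make the conditional variance larger on average. We prove that asymptotically its expectation is never larger.

For this it suffices to condition on finitely many early vertices. The cumulative hazard of $\sigma$ then has two parts. The first comes from late children of early vertices, and is controlled by (c). The second is close to a random function $\Phi$. The key step shows that $\Phi$ is a $g$-fold convolution with a fixed exponential density, for *every* $g$. This smoothing turns a rough bound on its growth into the sharp bound $\Phi(t+r)\ge e^{\alpha r}\Phi(t)$.

### 1.5 Related works

Local limits for affine rules are obtained from Pólya urns in [6, 16, 23]. For general rules on trees, the degree and fringe distributions are studied in [7, 17, 18, 26] through Nerman's theorem [25]. This approach gives almost sure convergence when $1<\rho(\lambda)<\infty$ for some $\lambda$, and in that case Theorem 1.3 adds nothing.

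Without a Malthusian parameter, degree distributions are known for multiplicative fitness [10, 12, 13], for additive fitness with infinite mean [24], and for rules $g(w)k+h(w)$ [18]. For general branching processes, Biggins [9] identified the logarithmic growth rate, which we rederive in Lemma 2.2. Limit trees with a geometric spine ending in a hub also arise for simply generated trees [20]. Irregular rules give counterexamples to other statements about these trees in [15, 19].

Our proof borrows three ideas. Multiplicative martingales and conditional Gumbel laws come from the smoothing transform and branching Brownian motion [2, 14, 21]. Bounding fluctuations by an average speed is due to Dekking and Host [11]. The repeated differencing in Section 4 is related to the exchangeability proof [3] of the Lau–Rao theorem [22].

### 1.6 Organisation of the paper

Section 2 contains rough estimates on the birth times, and Section 3 reduces local convergence to their regularity. Sections 4 and 5 prove Theorem 1.3. Section 6 treats convex rules, Section 7 proves the corollaries, and Section 8 constructs the examples.

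## 2 Approximation of the birth times

Write $N(t):=|\mathcal B(t)|$ and $\xi(a):=\#\{k\ge1:T_k\le a\}$. By the memoryless property, the trees $\mathcal B(\tau_n)$ have the joint law of $(G_n)$, and
$$\tau_{n+1}-\tau_n=\eta_n/Z_n \tag{2.1}$$
with independent standard exponentials $\eta_n$; see [26]. We identify the two processes. The label of the $v$th vertex born is determined by the marks of the earlier vertices, so the marks listed in order of birth are i.i.d. In almost sure statements, constants may be random.

For $J\in\mathbb N$ and $h>0$, put $m_l:=\mathbb E\#\{k\le J:\lceil T_k/h\rceil=l\}$. If $0<\beta<\alpha$, then $\rho(\beta)>1$, so we can choose $J,L,h$ and $\delta\in(0,1)$ with
$$(1-\delta)\sum_{l\le L}m_le^{-\beta lh}\ge1. \tag{2.2}$$

**Lemma 2.1.** *Assume (2.2). Let $F:\mathbb R\to[0,\infty]$ be nondecreasing, and suppose that $F(t)\ge(1-\delta)\sum_{l\le L}m_lF(t-lh)$ on an interval. Then $F(t)\ge e^{\beta(t-s-Lh)}F(s)$ for all $s\le t$ in that interval.*

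*Proof.* For $t-s\le Lh$ this is monotonicity. Otherwise every $t-lh$ lies in $[s,t-h]$, and the claim follows from (2.2) by induction on $\lceil(t-s)/h\rceil$. ∎

**Lemma 2.2.** *Almost surely, $\tau_n/\log n\to1/\alpha$, and for each $\beta<\alpha$ there is a $C$ such that*
$$\tau_n-\tau_v\le\beta^{-1}\log(n/v)+C\qquad(v\le n). \tag{2.3}$$
*If $\alpha<\infty$, then also $\mathbb EN(t)<\infty$, and $N(t-a)\le C'e^{-\beta a}N(t)$ for all $t,a\geq0$.*

*Proof.* If $(\tau_n)$ is bounded, (2.3) is trivial. Otherwise, note that a vertex born by time $t-lh$ has had, by time $t$, all its children $k$ with $\lceil T_k/h\rceil=l$. The strong law of large numbers gives
$$N(t)\ge(1-\delta)\sum_{l\le L}m_lN(t-lh)\quad\text{for all large }t. \tag{2.4}$$
Lemma 2.1 yields (2.3) and the bound on $N(t-a)$. In particular, $\limsup\tau_n/\log n\le1/\alpha$.

If $\lambda>\alpha$, then $\mathbb E\sum_xe^{-\lambda b_x}=\sum_j\rho(\lambda)^j<\infty$. Hence $\mathbb EN(t)<\infty$, and $ne^{-\lambda\tau_n}$ is almost surely bounded. This gives $\liminf\tau_n/\log n\ge1/\alpha$. ∎

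**Lemma 2.3.** *Let $\alpha<\infty$. Let $\chi(a)\ge0$ be nondecreasing in $a$, with finite continuous mean $\bar\chi(a)$. Suppose that $\chi(a)$ is either a function of the mark of the root, or an indicator determined by $\mathcal B(a)$. Write $\chi_v$ for the same functional of the subtree of vertex $v$. Then almost surely, for every $A<\infty$,*
$$\sum_{v:\ t-A<\tau_v\le t}\big(\chi_v(t-\tau_v)-\bar\chi(t-\tau_v)\big)=o(N(t))\qquad(t\to\infty).$$
*For indicators we may take $A=\infty$.*

*Proof.* We first show that $n^{-1}\sum_{v\le n}\chi_v(a)\to\bar\chi(a)$ for fixed $a$. For functions of the mark, this is the strong law.

For indicators, let $v<v'$. Consider the event that $v'$ is the label $x$, and is not among the descendants of $v$ born by time $\tau_v+a$. This event, and the value of $\chi_v(a)$ on it, are determined by marks outside the subtree of $x$. So it contributes nothing to the covariance of $\chi_v(a)$ and $\chi_{v'}(a)$. The variance of the sum is therefore at most $2n\,\mathbb EN(a)$. Chebyshev's inequality along the squares gives the claim.

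Now split $[0,A]$ into short intervals. The vertices whose ages lie in one such interval have consecutive indices, and their summands are bounded by the values at its endpoints. The claim at rational $a$ and the continuity of $\bar\chi$ give the lemma. The case $A=\infty$ follows from the last bound of Lemma 2.2. ∎

## 3 From birth times to the local limit

Call a sequence $n_i\to\infty$ *regular* if
$$\tau_{\lceil cn_i\rceil}-\tau_{n_i}\to\alpha^{-1}\log c\qquad\text{for every }c\in(0,1]. \tag{3.1}$$

**Proposition 3.1.** *Almost surely, the limits in Definition 1.1 hold along every regular sequence. Consequently, if (3.1) holds in probability along a deterministic sequence, then $G_n$ converges locally in probability along it.*

*Proof.* The number of $v$ with $\mathsf F_r(G_n,v)=(\mathbf t,x)$ equals the number of vertices whose subtree is $\mathbf t$.

Let $\alpha<\infty$. The indicator of $\{\mathcal B(a)=\mathbf t\}$ is the difference of the nondecreasing indicators of $\{\mathcal B(a)\supseteq\mathbf t\}$ and $\{\mathcal B(a)\supsetneq\mathbf t\}$. Their means are continuous. By (3.1), the empirical law of the ages $\tau_n-\tau_v$ converges to the exponential law of rate $\alpha$. So by Lemma 2.3, the proportion of vertices with subtree $\mathbf t$ tends to
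$$\int_0^\infty\alpha e^{-\alpha a}\,\mathbb P(\mathcal B(a)=\mathbf t)\,da.$$
On the other hand, Definition 1.2 gives
$$\mathbb P\big(\mathsf F_r(\mathcal T,o)=(\mathbf t,x)\big)=\int_0^\infty\alpha e^{-\alpha a}\,\mathbb E\big[e^{-\alpha b_x};\mathcal B(a+b_x)=\mathbf t\big]\,da.$$
Since $x\in\mathbf t$, the substitution $a'=a+b_x$ shows that the two integrals agree.

Let $\alpha=\infty$. For any $c,\varepsilon>0$, along a regular sequence the number of non-leaves is eventually at most $\lceil cn\rceil+\#\{v\le n:T_{v,1}\le\varepsilon\}$. So it is $o(n)$, and the strong law for the colours finishes this case.

The last assertion follows by passing to almost surely convergent subsequences. ∎

**Lemma 3.2.** *Let $f$ be nondecreasing in $k$. Almost surely, along every regular sequence, $Z_{\lceil cn\rceil}/(cn)\to\alpha$ locally uniformly in $c\in(0,1)$.*

*Proof.* The sequence $Z_n$ is nondecreasing. For $c<c'$, (2.1) and the strong law give
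$$(\tau_{\lceil c'n\rceil}-\tau_{\lceil cn\rceil})Z_{\lceil cn\rceil}\le(c'-c+o(1))n\le(\tau_{\lceil c'n\rceil}-\tau_{\lceil cn\rceil})Z_{\lceil c'n\rceil}.$$
Apply (3.1) and let $c'-c\to0$. Local uniformity follows from monotonicity. ∎

## 4 Local weak limit proof: the early generations

In this section we assume only that $\alpha<\infty$. Then $\min_{|x|=n}b_x\to\infty$ almost surely, because $N(t)$ is finite for all $t$. We study nondecreasing functions $\phi:\mathbb R\to[0,\infty]$ that satisfy
$$e^{-\phi(t)}\le\mathbb E\exp\Big(-\sum_{k\ge1}\phi(t-T_k)\Big)\qquad(t\in\mathbb R). \tag{4.1}$$

**Lemma 4.1.** *For each $\beta<\alpha$ there are $\delta_0,C>0$ such that every such $\phi$ satisfies*
$$\phi(s)\le Ce^{-\beta(t-s)}\phi(t)\qquad\text{whenever }s\le t\text{ and }\phi(t)\le\delta_0.$$

*Proof.* Take $J,L,h,\delta$ from (2.2), and put $\delta_0=\delta/J$. If $\phi(t)\le\delta_0$, then $X:=\sum_{k\le J}\phi(t-T_k)\le\delta$. Hence
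$$\phi(t)\ge1-e^{-\phi(t)}\ge\mathbb E[1-e^{-X}]\ge(1-\delta)\mathbb EX\ge(1-\delta)\sum_{l\le L}m_l\phi(t-lh).$$
Now apply Lemma 2.1. ∎

Fix such a $\phi$ with $\phi(-\infty)=0$. For a set $A$ of labels, put $S_A(t):=\sum_{x\in A}\phi(t-b_x)$, and write $S_n$ when $A$ is the whole of generation $n$. Let $\mathcal F_n$ be generated by the marks in generations less than $n$.

By (4.1), $e^{-S_n(t)}$ is a bounded submartingale. So for each $t$, $S_n(t)$ converges almost surely in $[0,\infty]$ to
$$\Phi(t):=\limsup_nS_n(t).$$
The function $\Phi$ is nondecreasing. The next proposition is the main step of the paper.

**Proposition 4.2.** *Let $\beta<\alpha$ and $r>0$. Almost surely, $\Phi(t+r)\ge e^{\beta r}\Phi(t)$ for almost every $t$.*

We need some preparation. Choose $\lambda$ with $\mathbb P(f(0,W)\le\lambda)>0$. The density $\kappa$ of $T_1$ satisfies
$$\kappa(a)=\mathbb E\big[f(0,W)e^{-f(0,W)a}\big]\ge p\lambda e^{-\lambda a}$$
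for some $p\in(0,1]$. Using extra randomness, which we add to the mark of the parent, *flag* the first child of each vertex with probability $p\lambda e^{-\lambda T_1}/\kappa(T_1)$. The age of a vertex at the birth of a flagged child then has intensity $p\lambda e^{-\lambda a}\,da$. Define
$$QF(t):=\int_0^\infty F(t-a)\lambda e^{-\lambda a}\,da.$$
For a set $A$ of labels, let $A'$ be the set of their children, and $A^\flat$ the set of their flagged children.

**Lemma 4.3.** *For each $n$, let $A_n$ be an $\mathcal F_n$-measurable subset of generation $n$. Fix $t$. On the event $\{\Phi(t)<\infty\}$,*
$$S_{A_n'}(t)-S_{A_n}(t)\to0\quad\text{and}\quad S_{A_n^\flat}(t)-pQS_{A_n}(t)\to0\quad\text{in probability.}$$

*Proof.* We omit $t$ from the notation. Let $B_n$ be the rest of generation $n$, and put
$$M_n=e^{-S_n},\qquad U=e^{-S_{A_n'}},\qquad V=e^{-S_{B_n'}}.$$
Then $M_{n+1}=UV$. Given $\mathcal F_n$, the variables $U$ and $V$ are independent. By (4.1), their conditional means satisfy $u\ge e^{-S_{A_n}}$ and $v\ge e^{-S_{B_n}}\geq M_n$. It follows that $\operatorname{Var}(UV\mid\mathcal F_n)\ge v^2\operatorname{Var}(U\mid\mathcal F_n)$ and $uv-M_n\ge v(u-e^{-S_{A_n}})\ge0$. Therefore
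$$\mathbb E\big[(M_{n+1}-M_n)^2\mid\mathcal F_n\big]\ge M_n^2\,\mathbb E\big[(U-e^{-S_{A_n}})^2\mid\mathcal F_n\big].$$
The left side tends to $0$ in $L^1$, since $M_n$ is bounded and converges. On $\{\Phi(t)<\infty\}$ we have $e^{-S_{A_n}}\ge M_n\to e^{-\Phi(t)}>0$. This proves the first claim.

Given $\mathcal F_n$, the variable $S_{A_n^\flat}$ is a sum of independent terms with total mean $pQS_{A_n}$. Its conditional variance is at most $S_n(t)\max_{|x|=n}\phi(t-b_x)$. This tends to $0$ on $\{\Phi(t)<\infty\}$, which proves the second claim. ∎

**Lemma 4.4.** *Let $\beta<\beta_2$, $r>0$ and $C<\infty$. There is a sequence $\varepsilon_g\to0$ with the following property. If $F\ge0$ satisfies $F(s)\le Ce^{-\beta_2(t-s)}F(t)$ for almost all pairs $s\le t\le t_0$, then*
$$Q^gF(t+r)\ge(1-\varepsilon_g)e^{\beta r}Q^gF(t)\qquad(t\le t_0-r).$$

*Proof.* The operator $Q^g$ is convolution with $\gamma(a)=\lambda^ga^{g-1}e^{-\lambda a}/(g-1)!$. Choose $\beta_1\in(\beta,\beta_2)$, and put $a_g=g/(\lambda+\beta_1)$. Split $Q^gF(t)=I_1+I_2$ according to whether $a\le a_g$ or $a>a_g$.

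For $a\le a_g$,
$$\frac{\gamma(a+r)}{\gamma(a)}\ge\Big(1+\frac r{a_g}\Big)^{g-1}e^{-\lambda r}\longrightarrow e^{\beta_1r}.$$
So for large $g$,
$$Q^gF(t+r)\ge\int_0^{a_g}F(t-a)\gamma(a+r)\,da\ge e^{\beta r}I_1.$$

For almost all $a\le a_g<a'$, we have $F(t-a')e^{-\beta_2a}\le CF(t-a)e^{-\beta_2a'}$. Integrating against $\gamma(a)\gamma(a')$ gives
$$I_2\,\mathbb P(\Gamma\le a_g)\le CI_1\,\mathbb P(\Gamma>a_g),$$
where $\Gamma$ has the gamma law with shape $g$ and rate $\lambda+\beta_2$. By the law of large numbers, $\mathbb P(\Gamma>a_g)\to0$. The lemma follows. ∎

*Proof of Proposition 4.2.* The inequality is trivial when $\Phi(t+r)=\infty$. So it suffices to fix a rational $t_0$, work on the event $\{\Phi(t_0)<\infty\}$, and consider functions on $(-\infty,t_0]$. Put
$$H_l:=(1-pQ)^l\Phi\qquad(l\ge0).$$
These functions are bounded.

*Step 1: the $H_l$ are nonnegative and grow at roughly the right rate.* Let $A_{n,l}$ be the set of labels in generation $n+l$ whose ancestral line, the label included, has no flag in generations $n+1,\dots,n+l$. Thus $A_{n,l+1}=A_{n,l}'\setminus A_{n,l}^\flat$. We claim that for each $l$ and each $t\le t_0$,
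$$S_{A_{n,l}}(t)\to H_l(t)\quad\text{in probability, as }n\to\infty. \tag{4.2}$$
This holds for $l=0$. Suppose that it holds for $l$. The functions $S_{A_{n,l}}$ are bounded by $S_{n+l}(t_0)$, so Fubini's theorem and bounded convergence give $QS_{A_{n,l}}(t)\to QH_l(t)$ in probability. Lemma 4.3 then gives (4.2) for $l+1$.

Fix $\beta_2\in(\beta,\alpha)$, and take $\delta_0,C$ from Lemma 4.1 for this exponent. For large $n$, we have $\phi(t_0-b_x)\le\delta_0$ for every $x\in A_{n,l}$. We may therefore sum the inequality of that lemma over $x$ and use (4.2). By Fubini's theorem, almost surely and for every $l$,
$$0\le H_l(s)\le Ce^{-\beta_2(t-s)}H_l(t)\qquad\text{for almost all }s\le t\le t_0. \tag{4.3}$$

*Step 2: $\Phi$ is a $g$-fold convolution.* The identities in this step hold almost everywhere. Since $H_l-H_{l+1}=pQH_l\ge0$, the $H_l$ decrease to some $H_\infty\ge0$. Moreover $pQH_\infty\le H_l-H_{l+1}\to0$, so $H_\infty=0$. Hence
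$$H_l=pQ\sum_{j\ge l}H_j.$$
Applying this $g$ times to $\Phi=H_0$ gives
$$\Phi=Q^gF_g,\qquad F_g:=p^g\sum_{j\ge0}\binom{j+g-1}{g-1}H_j.$$
Each $F_g$ satisfies (4.3), with the same constant $C$. Apply Lemma 4.4 and let $g\to\infty$. ∎

## 5 Local weak limit proof: regularity of the birth times

Put $\ell(z):=\tau_{\lceil e^z\rceil}$ for $z\in\mathbb R$. We shall prove that, for all $u\in\mathbb R$ and $\varepsilon>0$,
$$\frac1Y\int_0^Y\mathbb P\big(|\ell(z+u)-\ell(z)-u/\alpha|>\varepsilon\big)\,dz\longrightarrow0\qquad(Y\to\infty). \tag{5.1}$$

Let $\zeta=\log\eta$ and $\zeta'=\log\eta'$, where $\eta,\eta'$ are standard exponentials, independent of each other and of the tree. Put
$$\Delta_z:=\ell(z+\zeta)-\ell(z+\zeta'),\qquad \Delta:=(\zeta-\zeta')/\alpha.$$

### 5.1 The first selected vertex

**Proposition 5.1.** *Under condition (c), for every $R<\infty$,*
$$\limsup_{z\to\infty}\mathbb E\min\{\Delta_z^2,R^2\}\le\mathbb E\Delta^2.$$

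*Proof. Step 1: tightness.* Take any sequence $z_i\to\infty$. It suffices to prove the bound along a subsequence. Put $\theta_i=e^{-z_i}$ and $\sigma_i=\ell(z_i+\zeta)$. Given the tree, $\sigma_i>t$ has probability $e^{-\theta_iN(t)}$. Define
$$t_i:=\inf\{t:\mathbb P(\sigma_i>t)\le e^{-1}\},\qquad\phi_i(t):=-\log\mathbb Ee^{-\theta_iN(t_i+t)}.$$
By the branching property, each $\phi_i$ satisfies (4.1).

By Helly's theorem, we may assume that $\phi_i\to\phi$ at the continuity points of a nondecreasing, left-continuous $\phi:\mathbb R\to[0,\infty]$. Since the $T_k$ have no atoms, $\phi$ satisfies (4.1) at its continuity points, and then everywhere by left-continuity.

We have $\phi\le1$ on $(-\infty,0)$ and $\phi\ge1$ on $(0,\infty)$. Keeping two terms in (4.1) and letting $t\to\pm\infty$ gives $\phi(\pm\infty)\ge2\phi(\pm\infty)$. Thus $\phi(-\infty)=0$ and $\phi(\infty)=\infty$. In particular, $\sigma_i-t_i$ is tight, and Section 4 applies to $\phi$. We replace $\Phi$ by its right-continuous version. This changes it at countably many points, and makes Proposition 4.2 valid for every $t$.

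*Step 2: late children.* Fix $\beta<\alpha$ and $r,B,\varepsilon>0$. Choose $n$, and then $M$, so that the set $[M]^n:=\{1,\dots,M\}^n$ satisfies
$$\int_{-B}^B\mathbb E\Big[\big|e^{-S_n(t)}-e^{-\Phi(t)}\big|+\big|e^{-S_{[M]^n}(t)}-e^{-S_n(t)}\big|\Big]\,dt\le\varepsilon. \tag{5.2}$$
Choose deterministic $\varepsilon_y>0$, indexed by the labels, with sum at most $\varepsilon$. We give each label $y$ a finite cut-off $K_y\ge M$, which depends only on $y$ and its mark.

Call $y$ *slow* if $\rho_{W_y}(\beta')<\infty$ for some $\beta'<\alpha$. In that case $\sum_ke^{-\beta'T_{y,k}}<\infty$ almost surely. Take $\delta_0$ and $C$ from Lemma 4.1 for $\beta'$, and a point $t^*$ with $\phi_i(t^*)\le\delta_0$ for all large $i$. For these $i$ and all large $k$,
$$\phi_i(B-T_{y,k})\le C\delta_0e^{-\beta'(t^*-B+T_{y,k})}.$$
We can therefore choose $K_y$ so that
$$\limsup_i\sum_{k>K_y}\phi_i(B-T_{y,k})\le\varepsilon_y. \tag{5.3}$$

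Call $y$ *fast* otherwise. By (c), we then have $\liminf_kf(k,W_y)/k\ge\alpha$. For independent standard exponentials $\eta_j$, the series $\sum_j(\eta_j-1)/j$ converges almost surely. It follows that
$$\limsup_k\big(T_{y,\lceil e^{\beta r}k\rceil}-T_{y,k}\big)\le\beta r/\alpha<r.$$
We can therefore choose $K_y$ so that $\xi_y(a+r)\ge e^{\beta r}\xi_y(a)$ whenever $\xi_y(a)>K_y$. This gives
$$(\xi_y(a+r)-K_y)^+\ge e^{\beta r}(\xi_y(a)-K_y)^+\qquad(a\in\mathbb R). \tag{5.4}$$

*Step 3: the conditional hazard.* Explore the tree from the root, passing from $y$ only to the children $yk$ with $k\le K_y$. Let $\mathcal I$ be the finite set of labels reached in generations less than $n$. Let $A$ be the finite set reached in generation $n$, so that $A\supseteq[M]^n$. Let $\mathcal G$ be generated by $\mathcal I$ and the marks in $\mathcal I$.

By the branching property, $\mathbb P(\sigma_i-t_i>t\mid\mathcal G)=e^{-\Psi_i(t)}$, where
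$$\Psi_i(t)=\theta_i\#\{y\in\mathcal I:b_y\le t_i+t\}+\sum_{x\in A}\phi_i(t-b_x)+\sum_{y\in\mathcal I}\sum_{k>K_y}\phi_i(t-b_{yk}).$$
Write $\Psi_i=P_i+P_i'$, where $P_i$ is the part of the double sum coming from fast $y$. Then
$$P_i(t)=\sum_{y\in\mathcal I\text{ fast}}\int\big(\xi_y(t-b_y-s)-K_y\big)^+\,d\phi_i(s).$$
By (5.4) and Proposition 4.2, the function $\tilde\Psi_i:=P_i+\Phi$ satisfies
$$\tilde\Psi_i(t+r)\ge e^{\beta r}\tilde\Psi_i(t)\qquad(t\in\mathbb R). \tag{5.5}$$
By (5.3), for almost every $t\le B$, every limit point of $P_i'(t)$ lies in $[S_A(t),S_A(t)+\varepsilon]$. Since $S_{[M]^n}\le S_A\le S_n$, (5.2) gives
$$\limsup_i\int_{-B}^B\mathbb E\big|e^{-\Psi_i(t)}-e^{-\tilde\Psi_i(t)}\big|\,dt\le(1+2B)\varepsilon. \tag{5.6}$$

*Step 4: comparison of variances.* Let $[\,\cdot\,]_B$ denote projection onto $[-B,B]$, and put
$$\Sigma_i(\eta):=\big[\inf\{t:\Psi_i(t)\ge\eta\}\big]_B.$$
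Define $\tilde\Sigma_i$ from $\tilde\Psi_i$ in the same way. Given $\mathcal G$, the variable $\Sigma_i(\eta)$ has the law of $[\sigma_i-t_i]_B$. The integral in (5.6) equals $\mathbb E|\Sigma_i(\eta)-\tilde\Sigma_i(\eta)|$. Iterating (5.5) gives
$$|\tilde\Sigma_i(\eta)-\tilde\Sigma_i(\eta')|\le r+|\zeta-\zeta'|/\beta.$$

Put $\sigma_i'=\ell(z_i+\zeta')$. Conditioning on less can only increase the expected conditional variance. Hence
$$\begin{aligned}
\mathbb E\big([\sigma_i-t_i]_B-[\sigma_i'-t_i]_B\big)^2&=2\,\mathbb E\operatorname{Var}\big([\sigma_i-t_i]_B\mid\text{all marks}\big)\\
&\le2\,\mathbb E\operatorname{Var}\big([\sigma_i-t_i]_B\mid\mathcal G\big)=\mathbb E\big(\Sigma_i(\eta)-\Sigma_i(\eta')\big)^2\\
&\le\mathbb E\big(r+|\zeta-\zeta'|/\beta\big)^2+8B(1+2B)\varepsilon+o(1).
\end{aligned}$$
Let $\varepsilon\to0$, $r\to0$ and $\beta\uparrow\alpha$. We obtain
$$\limsup_i\mathbb E\min\{\Delta_{z_i}^2,R^2\}\le\mathbb E\Delta^2+2R^2\limsup_i\mathbb P(|\sigma_i-t_i|>B).$$
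By tightness, the last term vanishes as $B\to\infty$. ∎

### 5.2 Proof of Theorem 1.3

We first prove (5.1) in each of the three cases.

*Case (c).* By Lemma 2.2, almost surely
$$\frac1Y\int_0^Y\Delta_z\,dz\to\Delta,\qquad\sup_z|\Delta_z|\le\frac{2|\zeta-\zeta'|}{\alpha}+C.$$
Let $\Omega_R$ be the event that this upper bound is at most $R$. Expand the square, and use bounded convergence for the cross term and Proposition 5.1 for $\Delta_z^2$. This gives
$$\limsup_{Y\to\infty}\frac1Y\int_0^Y\mathbb E\big[(\Delta_z-\Delta)^2;\Omega_R\big]\,dz\le\mathbb E\Delta^2-\mathbb E[\Delta^2;\Omega_R].$$
As $R\to\infty$, the right side tends to $0$ and $\mathbb P(\Omega_R)\to1$. So for every $\varepsilon>0$, the Cesàro mean of $\mathbb P(|\Delta_z-\Delta|>\varepsilon)$ tends to $0$.

The event $\{\zeta\in(u,u+\varepsilon'),\ \zeta'\in(-\varepsilon',0)\}$ has positive probability and is independent of the tree. On it, $\ell(z+u)-\ell(z)\le\Delta_z$ and $\Delta\le(u+2\varepsilon')/\alpha$. Taking $\varepsilon'$ small controls the upper deviation in (5.1). Reflecting the two intervals controls the lower deviation.

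*Case (a).* For $u>0$, Lemma 2.2 gives
$$\int_0^Y(\ell(z+u)-\ell(z))\,dz\le u\,\ell(Y+u)=o(Y)\quad\text{almost surely.}$$
This proves (5.1) for $u>0$, and negative $u$ follow by a shift.

*Case (b).* Put $\Lambda_s(t):=\log(N(t-s)/N(t))+\alpha s$ and $\psi(x):=e^x-1-x\ge0$. Since $\log N(t)\sim\alpha t$, the Cesàro mean of $\Lambda_s$ tends to $0$ for each $s$.

Fix $a,\varepsilon>0$ with $\varepsilon':=\varepsilon/(2\alpha)<a$, and let $\delta\in(0,1/2)$. As $\rho(\alpha)=1$, we can take $J$ large, $h$ small and $Lh>2a$ so that the weights $\nu_l:=(1-\delta)m_le^{-\alpha lh}$, $l\le L$, sum to at least $1-2\delta$. By (2.4), whose proof does not use (2.2), we have $\sum_l\nu_le^{\Lambda_{lh}(t)}\le1$ for large $t$. So the upper Cesàro limit of $\sum_l\nu_l\psi(\Lambda_{lh}(t))$ is at most $2\delta$.

If $|\Lambda_a(t)|>\varepsilon$, then monotonicity of $N$ gives $|\Lambda_s(t)|>\varepsilon/2$ for all $s$ in $[a-\varepsilon',a]$, or for all $s$ in $[a,a+\varepsilon']$. Since $T_1$ has a positive density, the weights $\nu_l$ with $lh$ in either interval have a sum bounded below independently of $\delta$. Thus $\{t:|\Lambda_a(t)|>\varepsilon\}$ has density zero.

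Almost surely, there is therefore a set of times $t$ of density one along which $\log N(t+s)-\log N(t)\to\alpha s$, locally uniformly in $s$. For large $t$ in this set, every $z\in(\log N(t),\log N(t+1)]$ satisfies $|\ell(z+u)-\ell(z)-u/\alpha|\le\varepsilon$. These intervals have length $\alpha+o(1)$, and each $z$ is covered for a set of $t$ of measure at most one. Integrating over $t\le T$ shows that such $z$ fill a subset of $[0,\log N(T+1)]$ of measure at least $(\alpha-o(1))T$. They therefore have density one, which proves (5.1).

*Conclusion.* By (5.1) and a diagonal argument, there is a deterministic set $\mathcal Z$ of density one along which $\ell(z+u)-\ell(z)\to u/\alpha$ in probability for all rational $u$. Let $\mathcal N$ be the set of $n$ for which $[\log n,\log(n+1))$ meets $\mathcal Z$. It has logarithmic density one, and by monotonicity of $\ell$,
$$\tau_{\lceil cn\rceil}-\tau_n\to\alpha^{-1}\log c\quad\text{in probability along }\mathcal N,\text{ for every }c>0. \tag{5.7}$$
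Proposition 3.1 completes the proof. ∎

## 6 Convex rules

Here and in Section 8 we use the following case of the theorem of Lau and Rao [22].

**Theorem 6.1.** *Let $\nu$ be a $\sigma$-finite measure on $(0,\infty)$ with a positive density. Let $y\ge0$ be locally integrable on $[0,\infty)$, with $y(s)=\int y(s+a)\,\nu(da)$ for almost every $s\ge0$. Then either $y=0$ almost everywhere, or $y(s)=Ce^{-\lambda s}$ almost everywhere, where $\lambda\in\mathbb R$ satisfies $\int e^{-\lambda a}\nu(da)=1$.*

*Proof of Theorem 1.5. Step 1: bounds on the weights.* For the affine rule $f(0,w)+\gamma k$, the quantity $\rho_w(\lambda)$ equals $f(0,w)/(\lambda-\gamma)$ if $\lambda>\gamma$, and is infinite otherwise. Since $\rho(\alpha)<\infty$, comparison with affine rules and convexity give
$$\mathbb Ef(0,W)<\infty,\qquad f(k,W)\le f(0,W)+\alpha k\quad\text{almost surely.} \tag{6.1}$$

For $0<\gamma<\beta<\alpha$, put
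$$X:=\sup_ae^{-\beta a}\big(\gamma\xi(a)-f(\xi(a),W)\big)^+.$$
If $f(k,W)<\gamma k$, then convexity gives $f(j,W)\le f(0,W)+\gamma j$ for all $j\le k$. So $T_k$ is at least the corresponding time $\tilde T_k$ of this affine rule, built from the same exponentials. Hence $X\le\gamma\sum_ke^{-\beta\tilde T_k}$, and $\mathbb EX<\infty$.

*Step 2: limiting growth profiles.* By (6.1), $Z_n=O(n)$. By (2.1), $N(t)\sim\int_0^tZ_{N(s)}\,ds$, and this integral is convex in $t$. So any sequence $t_i\to\infty$ has a subsequence along which
$$N(t_i+s)/N(t_i)\to V(s)\quad\text{for all }s,\qquad Z_{N(t_i+s)}/N(t_i)\to V'(s)\quad\text{for almost all }s,$$
where $V$ is positive and convex. By Proposition 3.1, it suffices to prove that $V(s)=e^{\alpha s}$ for $s\le0$.

Put $\mu(a):=\mathbb E\xi(a)$, so that $\mu'(a)=\mathbb Ef(\xi(a),W)$. Both are finite and continuous. Fix $b<s$, and consider at time $t_i+s$ the vertices born after $t_i+b$. By Lemma 2.3, their total number of children, divided by $N(t_i)$, tends to
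$$F_b(s):=\int_b^s\mu(s-u)\,dV(u).$$
Their total weight, divided by $N(t_i)$, tends to $F_b'(s)$. For the older vertices, the corresponding limits are thus $H_b(s):=V(s)-F_b(s)\ge0$ and $H_b'(s)$.

The strong law gives $\sum_{v\le n}X_v=O(n)$. Summation by parts and (2.3), used with an exponent in $(\beta,\alpha)$, then give
$$\sum_{v\le N(t_i+b)}X_ve^{\beta(t_i+s-\tau_v)}\le CN(t_i+b)e^{\beta(s-b)}.$$
Together with (6.1), this yields, for almost every $s>b$,
$$\gamma H_b(s)-CV(b)e^{\beta(s-b)}\le H_b'(s)\le\alpha H_b(s)+CV(b).$$
By Lemma 2.2, both error terms vanish as $b\to-\infty$. Integrate in $s$, let $b\to-\infty$, and then let $\gamma\uparrow\alpha$. We find that, for some $c\ge0$,
$$V(s)-\int_0^\infty V(s-a)\,\mu(da)=ce^{\alpha s}.$$

*Step 3: identification.* Put $y(s):=e^{\alpha s}V(-s)$ and $\nu(da):=e^{-\alpha a}\mu(da)$. Then $y(s)=c+\int y(s+a)\,\nu(da)$. Iteration shows that $y\ge c':=\sum_{j\ge0}c\rho(\alpha)^j$, so $c'$ is finite. The function $y-c'\ge0$ satisfies the equation of Theorem 6.1. As $\rho(\alpha+\lambda)=1$ is possible only for $\lambda=0$, the function $y$ is constant. Since $y(0)=1$, the proof is complete. ∎

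## 7 Application to degree statistics: proofs

*Proof of Corollary 1.4.* By Theorem 1.3(a), we may assume that $\alpha<\infty$.

In the first case, suppose that $\lim_kf(k,w)/k<\alpha$, and choose $\lim_kf(k,w)/k<\gamma<\beta<\alpha$. The terms of $\rho_w(\beta)$ are $O(k^{-\beta/\gamma})$, so $\rho_w(\beta)<\infty$. Thus (c) holds.

In the second case, $\rho_w(\lambda)$ depends only on $\lambda/w$. For almost every $w$ there is a $w'>w$ with $\rho_{w'}(\alpha)<\infty$. Then $\rho_w(\alpha w/w')<\infty$, so (c) holds again. ∎

*Proof of Corollary 1.8.* Use $B$ and its complement as the colours. The set $\mathcal N$ does not depend on this choice. The probabilities of the finite values of $\mathsf F_0(\mathcal T,o)$ sum to one, so the empirical law of $\mathsf F_0$ converges in total variation. For $\alpha<\infty$, part 1 now follows from
$$\mathbb P(\xi(a_0)\ge k\mid W)=\mathbb E[e^{-\alpha T_k}\mid W]=\prod_{j<k}\frac{f(j,W)}{f(j,W)+\alpha}.$$
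For $\alpha=\infty$ it is immediate. Part 2 follows by counting each parent once for each of its children, and summing the display over $k\ge1$ gives $\rho(\alpha)$ after taking expectations. Part 3 follows from Lemma 3.2 applied to the sizes $2n$, using (5.7) or the proof of Theorem 1.5. ∎

## 8 Two trees without a local limit

We first prove a converse to Proposition 3.1. Recall that $1-p_0=\mathbb Ee^{-\alpha T_1}$.

**Lemma 8.1.** *Let $\alpha<\infty$. Almost surely, a sequence $n_i\to\infty$ is regular whenever the proportion of leaves in $G_{\lceil cn_i\rceil}$ tends to $p_0$ for every rational $c\in(0,1]$.*

*Proof.* The number of leaves changes by at most one at each step, so the convergence is locally uniform in $c\in(0,1]$. Let $y(s)$ be a subsequential limit of the nonincreasing functions $N(\tau_{n_i}-s)/n_i$, $s\ge0$. Counting non-leaves by Lemma 2.3 gives
$$(1-p_0)\,y(s)=\int_0^\infty y(s+a)\kappa(a)\,da\qquad(s\geq0).$$
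Since $y(0)=1$, the function $y$ is not zero almost everywhere. By Theorem 6.1, $y(s)=Ce^{-\alpha s}$ almost everywhere. The equation at $s=0$ gives $C=1$. ∎

*Proof of Proposition 1.6(1).* Let $w_0=1/4$, so that $\rho_{w_0}(1/2)=1/2$. For integers $w\ge1$, direct summation gives $\rho_w(1/2)\ge2$ and $\rho_w(1/2)\asymp\sqrt w$. We shall choose integers $w_j\ge2$ with $w_{j+1}\ge w_j^6$. For $j\geq1$, give $w_j$ the probability
$$\pi_j:=\frac{2^{-j-1}}{\rho_{w_j}(1/2)-1/2},$$
and put the remaining mass on $w_0$. Then $\rho(1/2)=1$, so $\alpha=1/2$.

Suppose that $w_1,\dots,w_{j-1}$ have been chosen. Let $L=\log w_j\to\infty$. The estimates below hold with probability tending to one, uniformly in the later choices.

Moving the mass of $w_j,w_{j+1},\dots$ to $w_0$ gives a model whose transform $\tilde\rho$ is finite everywhere and has $\tilde\rho(1/2)<1$. Its growth rate is therefore some $a\in(0,1/2)$. Put
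$$\vartheta:=\frac1{2-2a}<1,\qquad\varepsilon:=\frac{1-\vartheta}5.$$
No fitness above $w_j$ occurs among the first $w_j^2$ vertices. The first vertex of fitness $w_j$ has index $e^{(1/2+o(1))L}$. By Lemma 2.2 for the reduced model, it is born at a time $s=(1/(2a)+o(1))L$.

Now modify the true process by replacing fitnesses above $w_j$ with $w_0$, and by stopping reproduction at age $\vartheta L$ for vertices of fitness $w_j$. For $\beta\in(a,1/2)$, the transform of this process at $\beta$ is at most
$$\tilde\rho(\beta)+\pi_j\int_0^{\vartheta L}e^{(1-\beta)u}\,du=\tilde\rho(\beta)+o(1).$$
As $\tilde\rho(\beta)<1$, its mean population is $O(e^{\beta t})$. Note that $a(1/(2a)+\vartheta)=\vartheta$. Taking $\beta$ close to $a$, the modified population at time $s+\vartheta L$ is therefore less than $e^{(\vartheta+\varepsilon)L}$. The two processes agree up to that time, so $\ell((\vartheta+\varepsilon)L)\ge s+\vartheta L$.

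On the other hand, the first vertex of fitness $w_j$ has $w_j$ children by age $(1+\varepsilon)L$, so $\ell(L)\le s+(1+\varepsilon)L$. Thus $\ell$ increases by at most $6\varepsilon L$ over an interval of length $4\varepsilon L$. Choose $w_j$ so large that this has probability at least $1/2$, and that $\varepsilon L\ge j$.

If the proportion of leaves converged in probability, its limit would be $p_0$ by Theorem 1.3. Lemma 8.1 would then give $\ell(z+1)-\ell(z)\to2$ in probability, and hence $\mathbb E\min\{2,\ell(z+1)-\ell(z)\}\to2$. The increase over the $j$th interval would be at least $(8-o(1))\varepsilon L$ with probability tending to one. This is a contradiction. ∎

*Proof of Proposition 1.6(2).* Put $d_j:=\log2+2\log\frac{j+2}{j+1}$, and define
$$f(k):=2^j/d_j\quad(2^j\le k<2^{j+1}),\qquad f(0):=\varepsilon_0\le1/d_0.$$
This rule is nondecreasing and $f(k)\asymp k$, so $\alpha<\infty$. The function $\varphi(a):=e^a/(2+a)^2$ satisfies
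$$0\le\varphi'\le\varphi,\qquad\varphi(a+a')\ge\varphi(a)\varphi(a'),\qquad\int_0^t\varphi(a)\varphi(t-a)\,da\le C\varphi(t).$$

Write $T_k=T_1+c_k+M_k$, where $c_k:=\sum_{1\le j<k}1/f(j)$. Then $\varphi(c_k)\asymp k$. The martingale $M_k$ converges because $\sum_jf(j)^{-2}<\infty$. Also $\mathbb Ee^{-2M_k}\le\exp(2\sum_{j\ge1}f(j)^{-2})$, so Doob's inequality gives $\mathbb E\sup_ke^{-M_k}<\infty$. It follows that $\xi(a)\ge c\varphi(a)$ for large $a$, with a random $c>0$. It also follows that $\xi(a)\le X\varphi(a)$ for all $a$, where $X:=\sup_kk/\varphi(T_k)$ satisfies
$$\mathbb EX\le C\,\mathbb E[1/\varphi(T_1)]\le C'\varepsilon_0.$$
Here $C'$ does not depend on $\varepsilon_0$.

Almost surely, $\sum_{v\le n}X_v\le C_0+2n\,\mathbb EX$ for all $n$. Summation by parts in $N(t)\le1+\sum_{v\le N(t)}X_v\varphi(t-\tau_v)$ gives
$$N(t)\le1+C_0\varphi(t)+2\,\mathbb EX\Big(\varphi(0)N(t)+\int_0^tN(t-a)\varphi(a)\,da\Big).$$
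For $\varepsilon_0$ small, this forces $\sup_tN(t)/\varphi(t)<\infty$. Hence the root has at least $c'n$ children in $G_n$ for all large $n$, where $c'>0$ is random.

The $2^j$th child of the root thus arrives at a size between $2^j$ and $2^j/c'$. At that step $Z_n$ increases by at least $2^{j-1}/d_0$. So for a random $c''>0$, every interval $[c''n,n/2]$ with $n$ large contains a step at which $Z$ increases by at least $c''n$. By Lemma 3.2, almost surely no sequence is regular.

Suppose that the proportion of leaves tended in probability to $p_0$ along a set of logarithmic density one. There is a sequence $n_i\to\infty$ such that, for each $c\in(0,1]$, this set has elements asymptotic to $cn_i$. The hypothesis of Lemma 8.1 would then hold almost surely along a subsequence of $(n_i)$, which is a contradiction. ∎
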